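\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\pr}{\par\vspace{3mm}\noindent[{\bf Proof}]\qquad}
\newcommand{\prof}[1]{\par\vspace{3mm}\noindent[{\bf Proof of #1}]\qquad}
\newcommand{\prend}{\hfill\hbox{\rule[-2pt]{3pt}{6pt}}\par\vspace{3mm}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\ }
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\CD}{{\cal D}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CG}{{\cal G}}
\newcommand{\End}{{\rm End}}
\newcommand{\Herm}{{\rm Herm}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\pd}{\partial}

\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Griess algebras of unitary vertex operator algebras:
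Jordan algebras and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which commutative algebras are Griess algebras of unitary vertex
operator algebras. For Jordan algebras we give a complete answer: exactly the
special Euclidean ones occur, and they all occur for strongly rational vertex
operator algebras. The Albert algebra does not occur even as a subalgebra. For
simple Jordan algebras of rank at least three we also find all possible central
charges. For general commutative algebras we prove that the question is
algorithmically undecidable. These results come from a criterion which
recognizes free bosons and free fermions from relations in the Griess algebra.\\
\\
Keywords: Vertex operator algebra; Griess algebra; Jordan algebra; unitarity;
central charge; undecidability.
\end{abstract}

\section{Introduction}

Let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra (VOA) with vacuum
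$\1$, Virasoro element $\omega$ and vertex operators
$Y(a,z)=\sum a_{(n)}z^{-n-1}$. When $\dim V_0=1$ and $V_1=0$, the formulas
$$ab=\tfrac12\,a_{(1)}b,\qquad (a,b)\1=a_{(3)}b$$
make $V_2$ a commutative algebra with identity $\omega$ and with an invariant
form. This is the Griess algebra of $V$; the factor $\hf$ does not affect its
isomorphism class. The central charge $2(\omega,\omega)$ records the scale of
the form. The moonshine VOA \cite{FLM} gives in this way an algebra whose
automorphism group is the monster. One would like to know which algebras arise,
and with which central charges.

Jordan algebras have been the main test case. Lam \cite{L1,L2} realized the
simple Jordan algebras of types $A$, $B$ and $C$. Ashihara and Miyamoto
\cite{AM} realized ${\rm Sym}_d(\C)$ with central charge $rd$ for every
$r\in\C$, and Niibori and Sagaki \cite{NS} showed that their VOA is simple
exactly when $r\notin\Z$. Zhao \cite{Z} extended this construction to other
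types, and Ashihara \cite{A} studied the spin factors (type $D$). None of these
constructions reaches the $27$-dimensional Albert algebra. For general algebras,
Roitman \cite{Ro} proved that every commutative algebra with a nondegenerate
invariant form embeds in a Griess algebra, if infinite-dimensional weight spaces
are allowed. He conjectured that it is itself a Griess algebra.

The VOAs used in finite group theory have one more property, which these
realization theorems do not address: they have a positive definite real form.
In this paper a {\it unitary VOA} is a VOA over $\R$ with $V_0=\R\1$ and $V_1=0$
whose invariant form, normalized by $(\1,\1)=1$, is positive definite. Their
complexifications are the simple unitary VOAs of \cite{DL} without weight one
vectors. We call $V$ {\it strongly rational} if its complexification is rational
and $C_2$-cofinite. Unitarity is known to restrict the Griess algebra, for
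instance by the Norton inequality $(a^2,b^2)\geq(ab,ab)$, see \cite{M1}.

Our purpose is to answer the realization question for unitary VOAs, first for
Jordan algebras and then in general. All algebras below are nonzero and
finite-dimensional.

\begin{thm}\label{thm:A}
A real Jordan algebra is the Griess algebra of a unitary VOA if and only if it
is Euclidean and none of its simple summands is the Albert algebra
$\Herm_3(\mathbb O)$. In this case the VOA can be chosen strongly rational.
\end{thm}

\begin{thm}\label{thm:B}
Let $J$ be a simple Jordan subalgebra of rank $d\geq3$ of the Griess algebra of
a unitary VOA. Then $J\cong\Herm_d(\K)$ with $\K=\R$, $\C$ or $\mathbb H$, and
the identity of $J$ has central charge $kd\dim_\R\K$ for a positive integer $k$.
The vertex subalgebra generated by $J$ is determined by $J$ and $k$. Conversely,
for all such $J$ and $k$ there is a strongly rational unitary VOA with Griess
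algebra $J$ and this central charge.
\end{thm}

\begin{thm}\label{thm:C}
None of the following properties of a commutative $\Q$-algebra $A$, given by its
structure constants, can be decided by an algorithm:\\
{\rm(1)} $A\otimes\R$ embeds in the Griess algebra of a unitary VOA;\\
{\rm(2)} $A\otimes\R$ is the Griess algebra of a unitary VOA;\\
{\rm(3)} $A\otimes\R$ is the Griess algebra of a strongly rational unitary VOA.\\
Moreover, the least central charge of a VOA as in {\rm(2)} is not bounded by any
computable function of $A$.
\end{thm}

\begin{rmk}\rm
For $d\geq3$, Theorem \ref{thm:B} shows that the central charge $rd$ of
\cite{AM} is attained by some unitary VOA with Griess algebra ${\rm Sym}_d(\R)$
exactly when $r$ is a positive integer. In rank two integrality fails for
subalgebras (Remark \ref{rmk:two}), and we do not classify the central charges
there. In Theorem \ref{thm:C} the central charge is not part of the input.
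Together with Tarski's decision procedure for $\R$, that theorem shows that no
finite list of polynomial identities and inequalities, such as Norton's,
characterizes the Griess algebras of unitary VOAs.
\end{rmk}

The main tool is Theorem \ref{thm:free}. A weight two vector which is primary
for several commuting Virasoro algebras defines a field of several variables. We
show that suitable relations in the Griess algebra force Wick's formula for
these fields. Positivity then produces a finite number of actual free fields.

Several ideas are borrowed. The quantization of a central parameter of bilocal
fields by positivity, and the appearance of $\R$, $\C$ and $\mathbb H$, are known
in four-dimensional conformal field theory \cite{NST,BNRT}. The passage from a
positive function on diagrams to real tensors, through a theorem of Procesi and
Schwarz \cite{PS}, follows Szegedy \cite{Sz} and Regts, Schrijver and Sevenster
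\cite{RSS}. Undecidability comes from Slobodskoi's theorem \cite{Sl}. The
encoding of group relations by triangles is familiar from matroid theory, see
\cite{KY}.

For strong rationality we use the theorem that the fixed point subalgebra of a
strongly rational VOA under a finite group is strongly rational. Theorems
\ref{thm:A} and \ref{thm:B} need it only for solvable groups \cite{M3,CM}. The
general case, proved in the preprint \cite{Ri}, is used only for property (3) of
Theorem \ref{thm:C}.

\section{A criterion for free fields}

\subsection{Supports}

Let $V$ be a unitary VOA. For $a\in V_2$ the adjoint of $a_{(n)}$ is
$a_{(2-n)}$. A nonzero idempotent $e\in V_2$ is a Virasoro vector of central
charge $2(e,e)$, see \cite{M1}. By positivity, $e_{(1)}$ is diagonalizable with
nonnegative eigenvalues, and $e_{(1)}v=0$ implies $e_{(n)}v=0$ for all $n\geq0$.
In particular, if $b\in V_2$ and $eb=0$, then the fields of $e$ and $b$ commute.

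Fix a finite ordered set $I$ of {\it colors} and nonzero idempotents $e_i$
$(i\in I)$ with $e_ie_j=0$ for $i\neq j$. Put $L^i(n)=(e_i)_{(n+1)}$ and
$\pd_i=L^i(-1)$. The $\pd_i$ are commuting derivations of $V$. Fix also
$$h=1\qquad\mbox{or}\qquad h=\tfrac12 .$$
We say that $x\in V_2$ has {\it support} $S(x)\subseteq I$ if $|S(x)|=2/h$ and
$$L^i(0)x=hx\quad(i\in S(x)),\qquad L^i(0)x=0\quad(i\notin S(x)).$$
The idempotent $\omega-\sum_{i\in S(x)}e_i$ then annihilates $x$. Hence
$L(n)=\sum_{i\in S(x)}L^i(n)$ for $n\geq-1$ on all vectors
$\pd^\alpha x=\prod_{i\in S(x)}\pd_i^{\alpha_i}x$.

\begin{lmm}\label{lmm:wt}
Let $x,y$ have supports, let $U$ be the symmetric difference of $S(x)$ and
$S(y)$, and put $n=3-h|U|$. Then $x_{(m)}y=0$ for $m>n$. The vector $v=x_{(n)}y$
satisfies $L^j(0)v=hv$ for $j\in U$, and $L^i(0)v=\pd_iv=0$ for $i\notin U$.
\end{lmm}

\pr
Suppose $x_{(m+1)}y=0$ and put $u=x_{(m)}y$. If $j\in S(y)\setminus S(x)$, then
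$L^j(0)$ commutes with $x_{(m)}$, so $L^j(0)u=hu$. If $j\in S(x)\setminus S(y)$,
then $\pd_jy=0$ and
$$L^j(0)u=(\pd_jx)_{(m+1)}y+hu=\pd_j(x_{(m+1)}y)+hu=hu.$$
So for the idempotent $e=\omega-\sum_{j\in U}e_j$ we have $e_{(1)}u=(n-m)u$.
This forces $u=0$ if $m>n$, and the first claim follows by descending induction.
For $m=n$ we get $e_{(1)}v=0$. If $i\notin U$, then $e_{(1)}$ is the sum of the
nonnegative operators $L^i(0)$ and $(e-e_i)_{(1)}$, so $L^i(0)v=0$.
\prend

\subsection{Wick pairs}

For a vector $x$ with support we define a field of $2/h$ variables by
$$x[z]=Y\Bigl(\exp\Bigl(\sum_{i\in S(x)}\epsilon_i\pd_i\Bigr)x,\;z\Bigr),
\qquad z_i=z+\epsilon_i .$$
This is a formal power series in the $\epsilon_i$, and it is annihilated by
$\pd/\pd z-\sum_i\pd/\pd\epsilon_i$. We write $\pd_{z_i}$ for
$\pd/\pd\epsilon_i$. A second field $y[w]$ has its own variables $w_i$. For a
common color $i$ put
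$$\CD_i=\bigl\{(z_i-w_i)^{2h},\quad \pd_{z_i}+\pd_{w_i},\quad
(z_i-w_i)\pd_{z_i}+2h\bigr\}.$$
We call $(x,y)$ a {\it Wick pair} if
$$\Bigl(\prod_{i\in S(x)\cap S(y)}D_i\Bigr)\bigl[x[z],y[w]\bigr]=0
\qquad\mbox{for all choices of }D_i\in\CD_i .$$
Exchanging $z_i$ and $w_i$ preserves the left ideal generated by $\CD_i$, so the
condition is symmetric in $x$ and $y$.

\begin{lmm}\label{lmm:one}
The pair $(x,y)$ is a Wick pair in each of the following cases:\\
{\rm(1)} $S(x)\cap S(y)=\emptyset$;\\
{\rm(2)} $|S(x)\cap S(y)|=1$ and $h=\hf$;\\
{\rm(3)} $|S(x)\cap S(y)|=1$, $h=1$ and $(x^2,y^2)=2(xy,xy)$.
\end{lmm}

\pr
In case (1), $x_{(m)}y=0$ for $m\geq0$ by Lemma \ref{lmm:wt}. Each derivation
$\pd_j$ kills $x$ or $y$, so the same holds for $\pd^\alpha x$ and $\pd^\beta y$.

Now let $S(x)\cap S(y)=\{i\}$ and $t=z_i-w_i$. Put
$$E_x=\exp\sum_{j\in S(x)\setminus\{i\}}(z_j-z_i)\pd_j,\qquad
E_y=\exp\sum_{k\in S(y)\setminus\{i\}}(w_k-w_i)\pd_k,$$
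and $E=E_xE_y$. Then $x[z]=Y(E_xx,z_i)$, $y[w]=Y(E_yy,w_i)$ and
$(E_xx)_{(m)}(E_yy)=E(x_{(m)}y)$. By Lemma \ref{lmm:wt}, the singular part of
the product $x[z]y[w]$, which determines the commutator, is
\begin{equation}\label{eq:ope}
\sum_{m=0}^{2h-1}t^{-m-1}\,Y\bigl(E(x_{(m)}y),w_i\bigr),
\end{equation}
and $v=x_{(2h-1)}y$ satisfies $\pd_iv=0$. So $t^{2h}$ kills the commutator. The
operator $\pd_{z_i}+\pd_{w_i}$ acts on it as ${\rm ad}\,\pd_i$, that is, it
applies $\pd_i$ to the vectors $x_{(m)}y$. If $h=\hf$, the only such vector is
$v$, and the third operator is $\pd_{z_i}\circ t$. This proves (2).

Let $h=1$ and $S(x)=\{i,j\}$. We claim that $x_{(0)}y=\pd_jv$. Skew symmetry
gives $x_{(0)}x=L(-1)x^2$, and hence $[x_{(2)},x_{(0)}]=2(x^2)_{(1)}$. Since
$x_{(2)}y=0$, we obtain $\|x_{(0)}y\|^2=4(x^2,y^2)$. Also
$$L^j(1)x_{(0)}y=\pd_j(x_{(2)}y)+2x_{(1)}y=2v,\qquad L^j(1)\pd_jv=2v .$$
Therefore
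$$\|x_{(0)}y-\pd_jv\|^2=4(x^2,y^2)-2\|v\|^2=4(x^2,y^2)-8(xy,xy)=0,$$
as claimed. In particular $\pd_i(x_{(0)}y)=0$, which settles the second
operator. Finally, (\ref{eq:ope}) equals $Y(E(t^{-2}v+t^{-1}\pd_jv),w_i)$, and
$\pd_{z_i}$ acts on the inner expression as $\pd_t-\pd_j$. We have
$$\bigl(t(\pd_t-\pd_j)+2\bigr)(t^{-2}v+t^{-1}\pd_jv)=-\pd_j^2v,$$
which has no singular part.
\prend

The next lemma, a variant of Dong's lemma, deals with larger intersections.

\begin{lmm}\label{lmm:dong}
Let $p,q,\sigma\subseteq I$ be disjoint sets of size $1/h$, and let $x',x''$
have supports $p\cup\sigma$ and $q\cup\sigma$. Then $x=x'x''$ has support
$p\cup q$. If $S(y)\cap\sigma=\emptyset$ and $(x',y)$, $(x'',y)$ are Wick pairs,
then so is $(x,y)$.
\end{lmm}

\pr
Lemma \ref{lmm:wt} gives the support of $x$, and $x'_{(m)}x''=0$ for $m\geq2$.
In $x'[u]$ and $x''[z]$ set $\epsilon_i=0$ for $i\in\sigma$. Each $\pd_i$ with
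$i\in p\cup q$ kills one of $x',x''$, so
$$2x[z]={\rm Res}_u\,(u-z)\bigl[x'[u],x''[z]\bigr],\qquad
(u-z)^2\bigl[x'[u],x''[z]\bigr]=0 .$$
Choose $D_i\in\CD_i$ for $i\in S(x)\cap S(y)$. Let $D'$ be the product of those
with $i\in p$, written with $u$ in place of $z$, and let $D''$ be the product of
those with $i\in q$. These two operators commute, and they kill $[x'[u],y[w]]$
and $[x''[z],y[w]]$ respectively. By the Jacobi identity, $D'D''$ kills
$[[x'[u],x''[z]],y[w]]$. Multiply by $u-z$. We may then replace $u$ by $z$ in
the coefficients of $D'$, and taking ${\rm Res}_u$ gives the assertion.
\prend

\subsection{Free fields}

For a finite-dimensional Euclidean space $H$, let $F(H)$ be the real Fock space
of the fields
$$a(z)=\sum_{n\in h+\Z}a(n)z^{-n-h}\quad(a\in H),\qquad
a(z)b(w)\sim\frac{(a,b)}{(z-w)^{2h}} .$$
They are bosons if $h=1$ and fermions if $h=\hf$. The span $F(H)^+$ of the
monomials of even degree is a VOA of central charge $h\dim H$. Its invariant form
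is the positive definite form for which $a(n)^*=a(-n)$. For a unit vector $a$ let
$\omega_a$ be the Virasoro element of $F(\R a)$. For a symmetric operator $M$
with an orthonormal eigenbasis $\{a\}$ and eigenvalues $m_a$, put
$\omega(M)=\sum m_a\omega_a$. This is linear in $M$.

If $H=\bigoplus_{i\in I}H_i$ and $|S|=2/h$, we define a linear map
$\varphi:\bigotimes_{i\in S}H_i\to F(H)^+_2$ by
$\varphi(a\otimes b\otimes\cdots)=a(-h)b(-h)\cdots\1$.

\begin{thm}\label{thm:free}
Let $X$ be a finite family of vectors with supports in a unitary VOA $V$. Assume
that $(x,y)$ is a Wick pair for all $x,y\in X$, including $x=y$. Assume also that
each color lies in the support of some $x\in X$ with $x^2=\sum_{j\in S(x)}e_j$.
Then there are finite-dimensional Euclidean spaces $H_i$ and tensors
$T_x\in\bigotimes_{i\in S(x)}H_i$ such that
$$x\mapsto\varphi(T_x),\qquad e_i\mapsto\omega({\rm id}_{H_i})$$
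extends to an isometric embedding of the vertex subalgebra generated by $X$ and
the $e_i$ into $F(\bigoplus_iH_i)^+$.
\end{thm}

\pr
A {\it diagram} consists of finitely many vertices labeled by elements of $X$,
and of edges. A vertex with label $x$ carries one {\it leg} of each color in
$S(x)$, and the edges are disjoint pairs of legs of equal color. The remaining
legs are {\it free}; they are numbered, and their sequence of colors is the
{\it type} of the diagram. A diagram without free legs is {\it closed}. The
isomorphism classes of closed diagrams form a basis of an $\R$-algebra $\CG$,
whose product is the disjoint union. For linear combinations $\gamma,\gamma'$ of
diagrams of one type, $\gamma\cdot\gamma'\in\CG$ is obtained by joining
corresponding free legs.

A {\it model} $T$ is any choice of spaces $H_i$ and tensors $T_x$. Contraction
along the edges assigns a tensor $\gamma(T)$ to each diagram $\gamma$, and a
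number to each closed diagram. Models separate the elements of $\CG$. Indeed,
given a closed diagram $\Gamma$, let $H_i$ have the edges of color $i$ as an
orthonormal basis. Let $T_x$ be the sum, over the vertices $a$ with label $x$, of
a parameter $s_a$ times the tensor product of the edges at $a$. The coefficient
of $\prod_as_a$ in $\Gamma'(T)$ is then the number of isomorphisms
$\Gamma'\to\Gamma$.

\step{Step 1: Wick's formula.}
For $x_1,\dots,x_n\in X$ consider
$$G=(\1,\;x_1[z_1]\cdots x_n[z_n]\1).$$
This is a power series in the variables $\epsilon$, whose coefficients are
rational functions with poles only at $z_a=z_b$. Each of the $N=2n/h$ legs
$\ell=(a,i)$ has a variable $z_\ell=z_a+\epsilon_\ell$, and $G$ is homogeneous of
total degree $-hN$. Let $\Delta=\prod(z_\ell-z_{\ell'})^{2h}$, the product being
over all pairs of legs of equal color.

If a differential operator kills the commutator of two fields, then it removes
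the pole of their correlation functions on the diagonal. So $\Delta G$ has no
poles. Being homogeneous, it is a polynomial, and it depends only on the
$z_\ell$. Thus $G$ is a rational function of the $z_\ell$. Next let $\ell,\ell'$
have color $i$, put $t=z_\ell-z_{\ell'}$, and let $D\in\CD_i$ act on these two
variables. The same argument shows that $(\Delta t^{-2h})^2DG$ is a polynomial,
so $DG$ is regular along $t=0$. The second and third operators in $\CD_i$ now
show:
\begin{equation}\label{eq:polar}
\begin{array}{l}
\mbox{the polar part of $G$ along $z_\ell=z_{\ell'}$ is
$(z_\ell-z_{\ell'})^{-2h}G_{\ell\ell'}$,}\\
\mbox{where $G_{\ell\ell'}$ depends on neither $z_\ell$ nor $z_{\ell'}$.}
\end{array}
\end{equation}

For a set $M$ of disjoint pairs $\ell<\ell'$ of legs of equal color, put
$\Pi_M=\prod_M(z_\ell-z_{\ell'})^{-2h}$. We claim that a homogeneous rational
function of $N$ variables, of degree at most $-hN$, with no poles other than
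those in (\ref{eq:polar}), is a linear combination of the $\Pi_M$ for perfect
matchings $M$. In particular it vanishes if its degree is less than $-hN$. We use
induction on $N$, the case $N=0$ being clear. Fix a leg $\ell$. The claim applies
to every $G_{\ell\ell'}$, so after subtracting a combination of the $\Pi_M$ the
function is a polynomial in $z_\ell$. Its coefficients are functions of the same
kind in $N-1$ variables, of degree less than $-h(N-1)$. Hence they vanish, and
the claim follows.

The $\Pi_M$ are linearly independent. So there are unique numbers $\phi(M)$ with
\begin{equation}\label{eq:wick}
G=\sum_{M\ {\rm perfect}}\phi(M)\,{\rm sgn}(M)\,\Pi_M ,
\end{equation}
where ${\rm sgn}(M)$ is $1$ for $h=1$ and is the Pfaffian sign for $h=\hf$. Both
$G$ and ${\rm sgn}(M)\Pi_M$ are independent of the order of the vertices, as each
vertex has an even number of legs. Hence $\phi(M)$ depends only on the closed
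diagram given by $M$, and we obtain a linear map $\phi:\CG\to\R$.

This map is multiplicative. To see it, multiply the variables of the last $k$
fields by $\tau$ and take the coefficient of $\tau^{-2k}$ in (\ref{eq:wick}). On
the left we get the product of the two smaller correlation functions, because
$V_0=\R\1$. On the right we get the terms with no edge between the two groups.

\step{Step 2: Comparison with models.}
Let $\CE$ be the vector space freely spanned by the formal expressions
$$(\pd^{\alpha_1}x_1)_{(m_1)}\cdots(\pd^{\alpha_n}x_n)_{(m_n)}\1
\qquad(x_a\in X).$$
Each $u\in\CE$ has a value $u^V\in V$. It also has a value $u^T\in F(H)^+$ in each
model, where we use $\varphi(T_x)$ and $\omega({\rm id}_{H_i})$ in place of $x$
and $e_i$. By Wick's theorem, (\ref{eq:wick}) holds in a model with $\phi$
replaced by evaluation at $T$. In $V$ and in all models we have
$$L(1)\pd^\alpha x=\sum_i\alpha_i(\alpha_i-1+2h)\,\pd^{\alpha-1_i}x,$$
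where $1_i$ is the $i$-th unit vector. So the adjoint of a mode of
$\pd^\alpha x$ is the same combination of such modes in all cases, and inner
products reduce to coefficients of (\ref{eq:wick}). Thus for $u,u'\in\CE$ there is
$\gamma\in\CG$ with $(u^V,u'^V)=\phi(\gamma)$ and $(u^T,u'^T)=\gamma(T)$ for all
$T$. As models separate $\CG$, we conclude that for any $\gamma\in\CG$,
\begin{equation}\label{eq:transfer}
(u^T,u'^T)=\gamma(T)\ \mbox{ for all }T\quad\Longrightarrow\quad
(u^V,u'^V)=\phi(\gamma).
\end{equation}
In particular, if $u^T=0$ for all $T$, then $u^V=0$.

\step{Step 3: Positivity.}
Let $\gamma$ be a diagram with $k$ free legs and let $n_1,\dots,n_k\geq0$. We
claim that there is $u_\gamma\in\CE$ such that, in every model, $u_\gamma^T$ is
the image of $\gamma(T)$ under
\begin{equation}\label{eq:state}
a_1\otimes\cdots\otimes a_k\longmapsto a_1(-h-n_1)\cdots a_k(-h-n_k)\1 .
\end{equation}
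Let $x_1,\dots,x_n$ be the labels of $\gamma$. In a model, Wick's theorem gives
$$\Delta\;x_1[z_1]\cdots x_n[z_n]\1=\sum_M\pm\Delta\,\Pi_M\,N_M .$$
Here $M$ runs over all partial matchings, and $N_M$ is the normally ordered
product of the unmatched fields applied to $\1$. It is a power series in the
unmatched variables, and the vector we want is one of its coefficients. The linear
map $(N_M)_M\mapsto\sum\pm\Delta\Pi_MN_M$ on tuples of polynomials is injective.
Indeed, if $M$ is maximal with $N_M\neq0$, we recover $N_M$ by dividing by
$\Delta\Pi_M$ and equating the variables matched by $M$. So this map has a left
inverse in each degree. The coefficients of the left side are values of fixed
elements of $\CE$, and the claim follows.

If the $n_j$ are distinct, or if the colors of the free legs are distinct, then
(\ref{eq:state}) is a positive multiple of an isometry. By (\ref{eq:transfer}),
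for all linear combinations $\gamma$ of diagrams of one type,
\begin{equation}\label{eq:pos}
\phi(\gamma\cdot\gamma)=\kappa\,\|u_\gamma^V\|^2\geq0\qquad(\kappa>0).
\end{equation}
Call $\gamma$ {\it null} if $\phi(\gamma\cdot\gamma)=0$. By the Cauchy--Schwarz
inequality, then $\phi(\gamma\cdot\gamma')=0$ for all $\gamma'$.

\step{Step 4: Integrality.}
Fix a color $i$, and choose $x\in X$ with $i\in S(x)$ and
$x^2=\sum_{j\in S(x)}e_j$. For $j\in S(x)$ let $M^x_j$ be the diagram formed by
two copies of $x$ joined along all colors except $j$. In a model $M^x_j(T)$ is a
symmetric operator on $H_j$, and
\begin{equation}\label{eq:square}
\varphi(T_x)^2=\sum_{j\in S(x)}\omega(M^x_j(T))+\rho .
\end{equation}
Here $\rho=0$ if $h=1$. If $h=\hf$, then $\rho$ is a sum of quartic terms, each of
degree two in two colors. Write $M_i=M_i^x$.

The operator $L^i(0)$ lifts to $\CE$, by the formula
$[L^i(0),v_{(m)}]=(\pd_iv)_{(m+1)}+(L^i(0)v)_{(m)}$. The expression
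$f_i=\hf L^i(0)(L^i(0)-1)x^2$ has the values
$$f_i^V=e_i,\qquad f_i^T=\omega(M_i(T)).$$
Let $y\in X$ with $i\in S(y)$. Regard $y$ as a diagram with one vertex, and let
$M_iy$ be obtained by attaching $M_i$ to its leg of color $i$. Take all $n_j=0$ in
(\ref{eq:state}). The identity $(f_i)_{(1)}y=h\,u_{M_iy}$ holds in every model.
Its left side is an element of $\CE$, since it equals $y_{(1)}f_i$ in $V$ and in
every model. So the identity holds in $V$, where the left side is $hy$. By
(\ref{eq:pos}), $M_iy-y$ is null. Hence inserting $M_i$ into an edge of color $i$
of a closed diagram does not change the value of $\phi$.

We may therefore allow strands and loops without vertices in our diagrams, by
inserting $M_i$ into each such strand or loop of color $i$. This is compatible
with joining, and $\phi$ remains multiplicative and positive. Let $r_i$ be the
value of a loop of color $i$. For the antisymmetrizer
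$A_k=\sum_{\pi\in S_k}{\rm sgn}(\pi)\pi$ on $k$ strands of color $i$,
$$0\leq\phi(A_k\cdot A_k)=k!\,r_i(r_i-1)\cdots(r_i-k+1).$$
This holds for all $k$, so $r_i$ is a nonnegative integer.

\step{Step 5: The tensors.}
Put $H_i=\R^{r_i}$, $W=\bigoplus_{x\in X}\bigotimes_{i\in S(x)}H_i$ and
$K=\prod_iO(H_i)$. By the first fundamental theorem of invariant theory, the
evaluation map $\CG\to\R[W]^K$ is surjective.

We show that $\phi$ vanishes on its kernel. An element $\gamma$ of the kernel may
be assumed to have a fixed set of labeled vertices. Write $\gamma=\mu\cdot\nu$,
where $\nu$ consists of these vertices without edges and $\mu$ is a combination of
diagrams without vertices. We may take $\mu$ invariant under permutations of
equally labeled vertices. By polarization, the tensor defined by $\mu$ is zero.
Its squared norm equals $\phi(\mu\cdot\mu)$, because $\mu\cdot\mu$ consists of
loops and $r_i=\dim H_i$. So $\mu$ is null and $\phi(\gamma)=0$.

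Thus $\phi$ is an algebra homomorphism $\R[W]^K\to\R$. By the theorem of Procesi
and Schwarz \cite{PS}, such a homomorphism is evaluation at a point of $W$ if and
only if $\phi(\|{\rm grad}\,p\|^2)\geq0$ for all $p\in\R[W]^K$. Let $p$ come from
$\gamma\in\CG$, and let $\gamma_x$ be the sum over all ways of deleting from
$\gamma$ one vertex with label $x$. Then $\|{\rm grad}\,p\|^2$ comes from
$\sum_x\gamma_x\cdot\gamma_x$, and the condition holds by (\ref{eq:pos}). So there
is $T\in W$ with $\phi(\gamma)=\gamma(T)$ for all $\gamma\in\CG$.

By Step 2, $u^V\mapsto u^T$ is a well-defined isometry. It commutes with the modes
of all $\pd^\alpha x$, so it embeds the vertex subalgebra which they generate.
This subalgebra contains $e_i=f_i^V$, whose image is $\omega(M_i(T))$. Finally,
$\tr\,(M_i(T)-1)^2=r_i-2r_i+r_i=0$, so $M_i(T)={\rm id}_{H_i}$.
\prend

\section{Jordan algebras}

We use \cite{FK} for Euclidean Jordan algebras. They are direct sums of simple
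ones. The simple ones are $\R$, the spin factors $\R\oplus\R^m$ $(m\geq2)$, the
algebras $\Herm_d(\K)$ with $d\geq3$ and $\K=\R,\C,\mathbb H$, and the Albert
algebra, which is not special. Since $(a^2,\omega)=(a,a)$, a Jordan subalgebra of
the Griess algebra of a unitary VOA is formally real, that is, Euclidean.

\subsection{Rank at least three}

\begin{prn}\label{prn:jordan}
Let $J$ be a simple Jordan subalgebra of rank $d\geq3$ of the Griess algebra of a
unitary VOA. Then $J\cong\Herm_d(\K)$ with $\K=\R$, $\C$ or $\mathbb H$. For some
$k\geq1$, the vertex subalgebra generated by $J$ is isomorphic to the subalgebra
of the bosonic Fock space $F((\K^d)^k)$ generated by the vectors $\omega(M)$,
$M\in\Herm_d(\K)$.
\end{prn}

\pr
Take a Jordan frame $e_1,\dots,e_d$ with Peirce spaces $J_{ij}$, and let $h=1$.
The elements of $J_{ij}$ have support $\{i,j\}$. For distinct $i,j,k$ and
$x\in J_{ij}$, $y\in J_{ik}$, we have the Peirce relation $x^2y=2x(xy)$, see
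\cite[IV.2]{FK}. It gives $(x^2,y^2)=2(xy,xy)$. So by Lemma \ref{lmm:one},
elements of different spaces $J_{ij}$ form Wick pairs.

Let $x,y\in J_{ij}$. Since $d\geq3$, we can choose a third color $k$ and
$x'\in J_{ik}$ with $x'^2=e_i+e_k$. Then $x''=4x'x\in J_{jk}$ satisfies
$x'x''=x$. By Lemma \ref{lmm:dong}, $(x,y)$ is a Wick pair.

Apply Theorem \ref{thm:free} to a union of bases of the $J_{ij}$, normalized by
$x^2=e_i+e_j$. The image of $J$ consists of vectors $\omega(M)$, and for bosons
$$\omega(M)\,\omega(M')=\omega\bigl(\tfrac12(MM'+M'M)\bigr).$$
We obtain a faithful unital representation of $J$ by symmetric operators on
$H=\bigoplus H_i$. Hence $J$ is special, and $J\cong\Herm_d(\K)$. For $d\geq3$,
every Jordan homomorphism from $\Herm_d(\K)$ to an associative algebra extends to
a homomorphism of the real algebra $M_d(\K)$, by \cite{JR}. The extension respects
adjoints, because $\Herm_d(\K)$ generates $M_d(\K)$. So $H$ is an orthogonal sum of
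copies of $\K^d$.
\prend

\subsection{Constructions}

\begin{prn}\label{prn:herm}
For $\K=\R,\C,\mathbb H$ and all $d,k\geq1$, there is a strongly rational unitary
VOA with Griess algebra $\Herm_d(\K)$ and central charge $n=kd\dim_\R\K$.
\end{prn}

\pr
Let $H=\R^n$ be the space of $d\times k$ matrices over $\K$. Let $U\subset\K$ be
the group formed by the standard basis elements and their negatives. Let $G$ be the
group generated by the diagonal $k\times k$ matrices with entries in $U$ and by a
cyclic permutation matrix. It is solvable, contains $-1$, and spans $M_k(\K)$ over
$\R$. It acts on $H$ from the right by signed permutations, with commutant
$M_d(\K)$.

Consider the positive definite real form \cite{DL} of the lattice VOA
$V_{\sqrt6\Z}^{\otimes n}$. The group $G$ acts on it, by permuting the factors and
by the standard lift of $-1$ to each factor. Nonzero lattice vectors contribute
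only in weights at least $3$. So the fixed point subalgebra has no vectors of
weight one, and its Griess algebra consists of the $\omega(M)$ with $M$ symmetric
and commuting with $G$. This is $\Herm_d(\K)$.
\prend

For the spin factors, and again in Section 4, we use the code VOAs of Miyamoto
\cite{M2}. Let $h=\hf$, and let $C$ be an even binary code on a finite set $\Omega$
with no words of weight two. We regard words as subsets of $\Omega$. The dual code
$C^\perp$ acts on $F(\R^\Omega)^+$ by sign changes, and the fixed point subalgebra
$V_C$ is a unitary VOA. Its Griess algebra has a basis consisting of the $\omega_v$
$(v\in\Omega)$ and the quartic monomials $\psi_w$ $(w\in C,\ |w|=4)$. The nonzero
products of basis vectors are
\begin{equation}\label{eq:code}
\begin{array}{ll}
\omega_v^2=\omega_v, &\quad \omega_v\psi_w=\frac14\psi_w\quad(v\in w),\\[1mm]
\psi_w^2=\sum_{v\in w}\omega_v, &\quad
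\psi_w\psi_{w'}=\pm\hf\psi_{w+w'}\quad(|w\cap w'|=2).
\end{array}
\end{equation}
Multiplication operators are symmetric, so $4\psi_w(\psi_w\psi_{w'})=\psi_{w'}$ in
the last case. If a permutation group $Q$ of $\Omega$ preserves $C$, then $V_C^Q$
is the fixed point subalgebra of the strongly rational VOA $F(\R^\Omega)^+$ under
$C^\perp\rtimes Q$. It is therefore strongly rational.

\begin{prn}\label{prn:spin}
Every spin factor $\R\oplus\R^m$ is the Griess algebra of a strongly rational
unitary VOA.
\end{prn}

\pr
Let $\Omega=E^m$, where $E$ is the Klein four group, and let $Q=\Omega$ act by
translations. Let $C$ be spanned by the {\it lines}, that is, the cosets of the $m$
factors $E$. A box $B_1\times\cdots\times B_m$ with all $|B_j|=2$ meets each line in
$0$ or $2$ points, so it lies in $C^\perp$.

Let $w\in C$ with $1\leq|w|\leq4$, and let $v\in w$. Assign to each other point of
$w$ a coordinate in which it differs from $v$. If no coordinate is assigned three
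times, there is a box meeting $w$ only in $v$, which is impossible. So $|w|=4$, and
every such assignment is constant. This means that $w$ is a line.

The stabilizer of a line $w$ permutes its points evenly, so it fixes $\psi_w$.
Hence $(V_C^Q)_2$ has a basis $\omega,x_1,\dots,x_m$, where $x_j$ is a signed sum of
the $\psi_w$ over the lines in direction $j$. By (\ref{eq:code}),
$x_jx_k=\delta_{jk}\omega$. The group $C^\perp\rtimes Q$ is a $2$-group, hence
solvable.
\prend

\prof{Theorems \ref{thm:A} and \ref{thm:B}}
Theorem \ref{thm:B} follows from Propositions \ref{prn:jordan} and \ref{prn:herm}.
It implies the necessity in Theorem \ref{thm:A}. The Griess algebra of a tensor
product of unitary VOAs is the direct sum of the Griess algebras of the factors.
So the sufficiency follows from Propositions \ref{prn:herm} and \ref{prn:spin}.
\prend

\begin{rmk}\label{rmk:two}\rm
The assumption $d\geq3$ is needed for integrality. Let
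$\Omega=\mathbb F_{2^n}\setminus\{0\}$, and let $C$ consist of the even subsets with
sum zero. For large $n$ we can choose words $w_j=\{1,a_j,b_j,1+a_j+b_j\}$
$(1\leq j\leq m)$ for which the $12m$ ratios of two different elements of one word
are distinct, since they are distinct as rational functions of the $a_j,b_j$. Any
two of the words $gw_j$ $(g\in\Omega)$ then meet in at most one point. So the
vectors $x_j=\hf\sum_g\psi_{gw_j}$ satisfy $x_jx_k=\delta_{jk}\omega$. Together with
$\omega$ they span a spin factor in $(V_C)_2$ of central charge $(2^n-1)/2$.
\end{rmk}

\section{Undecidability}

\subsection{A system of equations}

A {\it table} is a finite set $\Lambda$ with a distinguished element $o$, together
with a set $R\subseteq\Lambda^3$ which contains $(o,s,s)$ and $(s,o,s)$ for all
$s\in\Lambda$. An {\it embedding} of the table in a group is an injective map
$s\mapsto g_s$ with $g_sg_t=g_u$ for all $(s,t,u)\in R$. The following fact is well
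known.

\begin{lmm}\label{lmm:table}
No algorithm decides whether a table embeds in a finite group.
\end{lmm}

\pr
By Slobodskoi's theorem (\cite{Sl}; see \cite[Theorem 2.1]{BW}), there is a finitely
presented group for which no algorithm decides whether a word $w$ has nontrivial
image in some finite quotient. Given $w$, take symbols for the empty word $o$, the
generators, their inverses, and the initial segments of $w$ and of the relators.
Express the inverses, the concatenations and the relators by triples. Then $w$
survives in a finite quotient if and only if the quotient of this table by some
equivalence relation separating $w$ from $o$ embeds in a finite group. There are
only finitely many equivalence relations to test.
\prend

Fix a table and let $h=\hf$. A {\it side} is a pair $\varepsilon=(ij,s)$ with
$ij\in\{12,23,13\}$ and $s\in\Lambda$. The sides of a triple $\rho=(s,t,u)\in R$
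are $(12,s)$, $(23,t)$ and $(13,u)$. We start with three colors $1,2,3$ and
introduce the following unknowns:
\begin{itemize}
\item for each $\rho\in R$, an unknown $x_\rho$, whose support consists of $1,2,3$
and one new color;
\item for each side $\varepsilon=(ij,s)$, an unknown $y_\varepsilon$, whose support
consists of $i,j$ and two new colors.
\end{itemize}
Let $X$ be the family of these unknowns. For each $x\in X$ and each two-element
subset $p\subset S(x)$, we add a pair $\sigma(x,p)$ of new colors and an unknown
$f_{x,p}$ with support $p\cup\sigma(x,p)$. Let $I$ be the set of all colors, and add
unknowns $e_i$ $(i\in I)$. The {\it system of the table} consists of the following
conditions, which make sense in any commutative algebra over $\Q$ or $\R$.

\medskip\noindent
(E0) The $e_i$ are nonzero orthogonal idempotents. For every other unknown $v$, we
have $e_iv=\frac14v$ if $i\in S(v)$ and $e_iv=0$ otherwise.\\
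(E1) $x^2=\sum_{i\in S(x)}e_i$ and $4f_{x,p}(f_{x,p}\,x)=x$ for all $x\in X$ and all
$p$.\\
(E2) $4x_\rho(x_\rho y_\varepsilon)=y_\varepsilon$ and
$4y_\varepsilon(y_\varepsilon x_\rho)=x_\rho$ if $\varepsilon$ is a side of $\rho$.\\
(E3) $y_{(ij,s)}\,y_{(ij,t)}=0$ if $s\neq t$.

\subsection{From a VOA to a group}

\begin{prn}\label{prn:sound}
Suppose that the system has a solution in the Griess algebra of a unitary VOA of
central charge $c$. Then the table embeds in $GL_n(\R)$ for some $n\leq4c^2$, and it
embeds in a finite group.
\end{prn}

\pr
We first show that any $x,y\in X$ form a Wick pair. Choose $p\subset S(x)$. By (E1)
and Lemma \ref{lmm:dong}, $x=x'x''$, where $x'=f_{x,p}$ and $x''=4x'x$ have supports
$p\cup\sigma(x,p)$ and $(S(x)\setminus p)\cup\sigma(x,p)$. Let $v$ be $x'$ or $x''$.
It has at most two colors in common with $y$. Choose a two-element set
$p'\subset S(y)$ such that each of $p'$ and $S(y)\setminus p'$ contains at most one
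of them. If $x=y$, then $p'\neq p$. So in all cases $\sigma(y,p')$ is disjoint from
$S(v)$. Factor $y=y'y''$ by means of $f_{y,p'}$. By Lemma \ref{lmm:one}, $(y',v)$ and
$(y'',v)$ are Wick pairs. Lemma \ref{lmm:dong} shows that $(y,v)$ is a Wick pair, and
a second application shows that $(x,y)$ is one.

Apply Theorem \ref{thm:free} to $X$ and the colors which occur in it. We may thus
assume $x=\varphi(T_x)$ for $x\in X$. By (E1) and (\ref{eq:square}), the partial trace
of the rank one operator $T_xT_x^{\rm t}$ onto any single factor $H_i$ is the
identity. In particular all these spaces $H_i$ have the same dimension $r$, and
$0<r\leq2c$.

For $i,j\in S(x)$, regard $T_x$ as a linear map $\tau_x$ from the product of the other
two factors to $H_i\otimes H_j$, and put $P^x_{ij}=\tau_x\tau_x^{\rm t}$. If
$S(x)\cap S(y)=\{i,j\}$, Wick's theorem gives
$$2xy=\pm\varphi(\tau_x^{\rm t}\tau_y),\qquad 4x(xy)=\varphi(P^x_{ij}T_y).$$
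For $x=x_\rho$ and $y=y_\varepsilon$ as in (E2), this yields
$P^x_{ij}P^y_{ij}=P^y_{ij}$ and $P^y_{ij}P^x_{ij}=P^x_{ij}$. Both operators are
symmetric, so they are one and the same orthogonal projection. It depends only on the
side $\varepsilon=(ij,s)$, and we denote it by $P_{ij}^s$. Its trace is $r$. By (E3),
$P^s_{ij}P^t_{ij}=0$ for $s\neq t$, so these projections are distinct.

Fix $\rho\in R$. Write $T=T_{x_\rho}$, and write $P_{ij}=P_{ji}$ for the projections
of its three sides, acting on $H_1\otimes H_2\otimes H_3$. Let $\Pi$ be the partial
trace of $TT^{\rm t}$ over the fourth factor. It is an orthogonal projection of rank
$r$. Since $P_{ij}T=T$, we have $P_{ij}\Pi=\Pi$. For $\{i,j,k\}=\{1,2,3\}$, taking
partial traces gives $\tr(P_{ij}P_{jk})=\tr({\rm id}_{H_j})=r$. Hence, in the
Hilbert--Schmidt norm,
$$\|P_{ij}P_{jk}-\Pi\|^2=r-2r+r=0 .$$
Define $\Phi_{ij}:\End H_j\to\End H_i$ by $\Phi_{ij}(B)=\tr_{H_j}(P_{ij}B)$, where
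$P_{ij}$ is viewed on $H_i\otimes H_j$. This map determines $P_{ij}$. Since
$P_{ik}=\tr_{H_j}\Pi=\tr_{H_j}(P_{ij}P_{jk})$, we obtain
\begin{equation}\label{eq:tri}
\Phi_{ik}=\Phi_{ij}\Phi_{jk}\qquad\mbox{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}

By (\ref{eq:tri}), the maps $\Phi_{ij}$ and $\Phi_{ik}$ have the same image $U_i$, and
$\Phi_{ji}$ and $\Phi_{ki}$ have the same kernel $N_i$. Thus the two sides of $\rho$
which contain the color $i$ define the same subspaces $U_i$ and $N_i$. The triples
$(o,s,s)$ and $(s,o,s)$ connect all sides containing $i$, so $U_i$ and $N_i$ do not
depend on $\rho$. Also $\Phi_{ij}(U_j)=U_i$ for all $i\neq j$. It follows that each
$\Phi_{ij}$ restricts to an isomorphism $U_j\to U_i$, and that
$\End H_j=U_j\oplus N_j$. So this restriction determines $P_{ij}$.

Identify $U_1$, $U_2$ and $U_3$ by the isomorphisms of the sides $(12,o)$ and
$(23,o)$. By (\ref{eq:tri}) for $(o,s,s)$ and $(s,o,s)$, the three sides $(ij,s)$ then
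give the same element $g_s\in GL(U_1)$. These elements are distinct, and
(\ref{eq:tri}) says that $g_sg_t=g_u$ for $(s,t,u)\in R$. We have
$\dim U_1\leq r^2\leq4c^2$. The last assertion follows from Mal'cev's theorem
\cite{Ma} that finitely generated linear groups are residually finite.
\prend

\subsection{From a group to a VOA}

\begin{prn}\label{prn:complete}
From the table one can compute an integer $N$ with the following property. If the
table embeds in a finite group, then there is a strongly rational unitary VOA whose
Griess algebra has a basis such that\\
{\rm(1)} the basis has at most $N$ elements;\\
{\rm(2)} the structure constants lie in $\frac14\Z\cap[-N,N]$;\\
{\rm(3)} some of the basis vectors form a solution of the system.
\end{prn}

\pr
Let $s\mapsto g_s$ be an embedding in a finite group $Q$, and let $Q$ act on
$\Omega=I\times Q$ by left multiplication. To each unknown $v$ other than the $e_i$ we
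attach a set $w_v\subset\Omega$ with one point of each color in $S(v)$:
\begin{itemize}
\item for $v=x_{(s,t,u)}$, it contains $(1,1_Q)$, $(2,g_s)$ and $(3,g_u)$;
\item for $v=y_{(ij,s)}$, it contains $(i,1_Q)$ and $(j,g_s)$;
\item for $v=f_{x,p}$, it contains the two points of $w_x$ with colors in $p$.
\end{itemize}
The points of the new colors of $v$ have second coordinate $1_Q$. We call the sets
$gw_v$ $(g\in Q)$ {\it blocks}, and let $C$ be the code which they span.

Suppose that a nonempty set $B$ of blocks has a sum $w$ with $|w|\leq4$. A block of
type $f$ has two points which lie in no other block. So $B$ contains at most two such
blocks, and deleting one of them does not increase the weight of the sum. Once they
are deleted, the same is true for the blocks of type $y$. Each remaining block, of
type $x_\rho$, then has one point of its own, so at most four remain. Hence
$|B|\leq8$.

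If $|w|\leq2$, the deletions never lead to a single block, which has weight four. So
they end with exactly two blocks of type $x_\rho$, and these agree in the colors
$1,2,3$. As $s\mapsto g_s$ is injective, the two blocks are equal, a contradiction.
Thus every nonempty set of blocks has a sum of weight at least four. It follows also
that if $|w|=4$, then $B$ is connected under intersection.

So $V=V_C^Q$ is a strongly rational unitary VOA. Put
$$e_i=\sum_{g\in Q}\omega_{(i,g)},\qquad v=\sum_{g\in Q}\psi_{gw_v},$$
with the factors of each monomial ordered by color. These vectors solve the system, by
(\ref{eq:code}). Indeed, the blocks of one unknown partition $S(v)\times Q$. For the
pairs of unknowns in (E1) and (E2), each block of one meets exactly one block of the
other, in two points; for the side $(23,t)$ this uses $g_sg_t=g_u$. For the pairs in
(E3), two blocks meet in at most one point, since $g_s\neq g_t$.

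A basis of $V_2$ is formed by the $e_i$ and by signed sums of the $\psi_w$ over certain
$Q$-orbits of words of weight four. It can be chosen to contain the solution above. Let
$m$ be the number of unknowns. Each point lies in at most $m$ blocks, and two points of
a word of weight four are joined by a chain of at most eight blocks. So each point lies
in at most $\beta=(4m)^{24}$ words of weight four. Hence $\dim V_2\leq|I|(1+\beta)$. By
(\ref{eq:code}), each structure constant is a sum of at most $4\beta$ numbers from
$\{\pm\frac14,\pm\hf,\pm1\}$. We may take $N=|I|(1+4\beta)$, which does not depend on
$Q$.
\prend

\prof{Theorem \ref{thm:C}}
Given a table, list all commutative $\Q$-algebras with a basis satisfying (1)--(3) of
Proposition \ref{prn:complete}. This list is finite and computable. If the table embeds
in a finite group, some algebra in the list has all three properties of the theorem, by
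Proposition \ref{prn:complete}. If it does not, no algebra in the list has any of them,
by Proposition \ref{prn:sound}. So an algorithm for any one of the properties would
contradict Lemma \ref{lmm:table}.

Suppose that a computable function bounded the least central charge, and let $c$ be its
maximum on the list. By the two propositions and Mal'cev's theorem, the table would embed
in a finite group if and only if it embeds in $GL_n(\R)$ for some $n\leq4c^2$. The latter
condition is decidable by Tarski's theorem, which again contradicts Lemma
\ref{lmm:table}.
\prend

\end{document}
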